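\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Pa}{\mathcal{P}_\alpha}
\newcommand{\oP}{\overline{\mathcal{P}}_\alpha}
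\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\Ibar}{\overline{\mathcal{I}}}
\newcommand{\rr}{\mathbf{r}}

\title[Decomposition for thread quivers]{A short proof of the decomposition theorem for generalized thread quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paquette, Rock and Y{\i}ld{\i}r{\i}m proved that a pointwise finite-dimensional representation of a thread quiver with relations is uniquely a direct sum of indecomposables, each of which either vanishes at every vertex or is induced from a finite subthreading.
We give a self-contained proof that uses only linear algebra and Zorn's lemma.
It needs neither the barcode theorem nor localization, and the Krull--Remak--Schmidt--Azumaya property is proved on the way.
The argument works for every field and every ideal, bounds the size of the subthreading, and has the barcode theorem as a corollary.
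\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{History}

Two structure theorems underlie most work on pointwise finite-dimensional representations.
The first says that such a representation of a small category is a direct sum of indecomposables with local endomorphism rings; the decomposition is then unique by Azumaya's theorem \cite{Az50}.
The second is the barcode theorem: over a totally ordered set, the indecomposables are the interval representations.
Gabriel and Roiter sketched both \cite[\S3.6]{GR97}.
Crawley-Boevey proved the second under a mild hypothesis on the order \cite{CB15}, and Botnan and Crawley-Boevey gave short complete proofs of both \cite{BCB20}.
More recently, Gan and Upegui Keagy gave an elementary proof of the second \cite{GUK25}, and Bennett-Tennenhaus and Rock extended the first to infinite species \cite{BTR26}.

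Thread quivers combine quivers with totally ordered sets, by inserting such a set into each arrow.
They originate in work of Berg and van Roosmalen \cite{BvR14}.
Paquette, Rock and Y{\i}ld{\i}r{\i}m \cite{PRY24} allowed arbitrary totally ordered sets as well as relations.
Their main theorem reduces the study of indecomposables to the case where finitely many points are inserted into each arrow.
Del Regno has since used their decomposition to prove their conjecture that, without relations, the pointwise finite-dimensional representations form a hereditary category \cite{DR26}.

The proof in \cite{PRY24} rests on both structure theorems.
It takes the barcode of a representation along each arrow and, following Hanson and Rock \cite{HR20}, splits off the bars that miss the vertices.
What remains is studied through a calculus of fractions and an equivalence between a localization and a full subcategory.
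Our aim is a proof that assumes neither structure theorem and is nevertheless short.

\subsection*{Outline and contributions}

We prove the following form of \cite[Theorem~1]{PRY24}.
The terminology is that of \cite{PRY24} and is recalled in Definitions~\ref{def:noise} and~\ref{def:subthreading} and after Lemma~\ref{lem:collapse}.

\begin{thm}[Theorems~\ref{thm:krsa}, \ref{thm:first} and~\ref{thm:second}]\label{thm:main}
Let $\C$ be the path category of a thread quiver $(Q,\mathcal P)$, let $\I$ be any ideal of $\C$, and put $\A=\C/\I$.
The following hold for every pointwise finite-dimensional representation $M$ of $\A$.
\begin{enumerate}
\item $M$ is a direct sum of indecomposables with local endomorphism rings. These are unique up to isomorphism and order.
\item An indecomposable summand of $M$ that is not noise is noise free, and is induced from an indecomposable representation of a finite subthreading of $\A$. One subthreading serves for all these summands, and it uses at most
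\[1+\dim\ker M(\alpha)+\dim\coker M(\alpha)\]
points of each $\Pa$.
\item If $Q_0$ is finite, then at most $\sum_{v\in Q_0}\dim M(v)$ of the summands in \textup{(1)} are noise free.
\end{enumerate}
\end{thm}

In Section~\ref{sec:reps} we first prove (1).
The summands are the joint eigenspaces of a maximal set of commuting idempotents in $\End M$.
This removes the main step of \cite[\S3]{BCB20}, which is to bound a chain of decompositions by means of an inverse limit.
We then consider two subrepresentations of $M$: the one generated at the vertices, $G$, and the largest one vanishing at the vertices, $K$.
A splitting lemma and its dual show that $K/(K\cap G)$ is the noise part of $M$.
Thus
\[M\text{ is noise free}\quad\Longleftrightarrow\quad K\subseteq G,\]
and this inclusion takes the place of the barcode theorem.

In Section~\ref{sec:induction} we recall induction, which is composition with a collapsing functor defined in \cite[\S2.2]{PRY24}.
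We recognize induced representations by writing down an isomorphism, so the localizations of \cite[\S3]{PRY24} are not needed.

In Section~\ref{sec:second} we deduce from $K\subseteq G$ that a noise free representation is constant on the level sets of one bounded, monotone, integer-valued function on each arrow.
This completes the proof.
Section~\ref{sec:examples} derives the barcode theorem and shows that the bound in (2) is attained.

Several ingredients have precedents.
The idempotent argument adapts the familiar fact that the weight spaces of a maximal torus of automorphisms of a finite-dimensional module are indecomposable.
Fitting's lemma is used exactly as in \cite[\S3]{BCB20}, and counting summands modulo the radical is standard.
The statement of Lemma~\ref{lem:split} is known (see \cite[\S5]{BS20}, and \cite[Lemma~2.1]{BCB20} for a special case); our proof follows Baer's argument for divisible groups.
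Subquotients built from kernels and images are central in \cite{CB15,BS20}, and monotone dimensions are used to cut an ordered set into finitely many pieces in \cite[\S5]{BCB20} and \cite[Proposition~7.1]{PRY24}.
No result of these papers is assumed below.

\subsection*{Preliminaries and conventions}

We fix an arbitrary field $k$.
A \emph{representation} of a small $k$-linear category is a covariant $k$-linear functor to finite-dimensional vector spaces, so all representations are pointwise finite-dimensional.
A representation $V$ of a totally ordered set is a functor from that set to finite-dimensional vector spaces.
Its \emph{structure maps} are the maps $V(x)\to V(y)$ for $x\le y$.
Indecomposables are nonzero, and an \emph{interval} is a nonempty convex subset.

\section{Representations of thread quivers}\label{sec:reps}

\subsection{Thread quivers and path categories}

Let $Q=(Q_0,Q_1,s,t)$ be a quiver. It may be infinite and may have loops and oriented cycles.

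\begin{definition}
A \emph{thread quiver} $(Q,\mathcal P)$ assigns a totally ordered set $\Pa$, possibly empty, to each arrow $\alpha$.
Adjoining a new least element $\min\alpha$ and a new greatest element $\max\alpha$ to $\Pa$ gives $\oP$.

The \emph{path category} $\C$ is the $k$-linear category with object set $Q_0\sqcup\bigsqcup_\alpha\Pa$, with a generator $\eta_{y,x}\colon x\to y$ for each $\alpha$ and each pair $x\le y$ in $\oP$, and with relations
\[\eta_{x,x}=1,\qquad \eta_{z,y}\eta_{y,x}=\eta_{z,x}\qquad(x\le y\le z\text{ in }\oP).\]
Here $\min\alpha$ and $\max\alpha$ stand for the objects $s(\alpha)$ and $t(\alpha)$.
They are distinct elements of $\oP$ even when $\alpha$ is a loop, and we write $\alpha$ for $\eta_{\max\alpha,\min\alpha}$.
\end{definition}

We reserve the word \emph{vertex} for elements of $Q_0$.
By the relations, $\Hom_\C(x,y)$ is spanned by the \emph{path-like} morphisms
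\begin{equation}\label{eq:pathlike}
\eta_{y,x}\quad(x\le y\text{ in some }\Pa)\qquad\text{and}\qquad \eta_{y,\min\beta}\;p\;\eta_{\max\alpha,x}.
\end{equation}
Here $p$ is a possibly trivial path in $Q$, and the left or right factor is omitted when $y$ or $x$, respectively, is a vertex.

We fix an ideal $\I$ of $\C$ and put $\A=\C/\I$.
A representation of $\A$ is a representation of $\C$ that kills $\I$.
Its subrepresentations also kill $\I$, so its decompositions over $\A$ and over $\C$ are the same.

\begin{definition}\label{def:noise}
A representation is \emph{noise} if it is zero at every vertex.
It is \emph{noise free} if it has no nonzero direct summand that is noise.
\end{definition}

In particular, an indecomposable is noise free exactly when it is not noise.

\subsection{Decomposition into indecomposables}

The next theorem does not involve threads.

\begin{theorem}\label{thm:krsa}
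Every representation $M$ of a small $k$-linear category is a direct sum of indecomposables.
They have local endomorphism rings and are unique up to isomorphism and order.
\end{theorem}

\begin{proof}
\emph{Existence.}
By Zorn's lemma, $\End M$ contains a maximal set $B$ of pairwise commuting idempotents.
For each function $\chi\colon B\to\{0,1\}$, consider the subrepresentation
\[M_\chi=\bigcap_{b\in B}\ker\bigl(b-\chi(b)\bigr).\]
Commuting idempotents on a finite-dimensional space are simultaneously diagonalizable.
Applying this to each $M(x)$ gives $M=\bigoplus_\chi M_\chi$.
Let $e$ be an idempotent endomorphism of $M_\chi$, extended by zero on the other summands.
Every member of $B$ is a scalar on each summand, so it commutes with $e$.
By maximality $e\in B$, and hence $e$ is $0$ or $1$ on $M_\chi$.
Thus the nonzero $M_\chi$ are indecomposable.

\emph{Locality.}
Let $X$ be indecomposable and $f\in\End X$.
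Fitting's lemma at each object gives $X=\bigl(\bigcup_n\ker f^n\bigr)\oplus\bigl(\bigcap_n\im f^n\bigr)$.
So $f$ is either invertible or nilpotent at each object, and in the second case $1-f$ is invertible.
Hence $\End X$ is local: its non-units form an ideal $R$, and $D=(\End X)/R$ is a division ring.

\emph{Uniqueness.}
With $X$, $R$ and $D$ as above, the formula
\[H(Y)=\Hom(X,Y)\big/\{f\mid gf\in R\text{ for all }g\colon Y\to X\}\]
defines an additive functor to right $D$-vector spaces.
We have $H(X)=D$, and $H(Y)=0$ unless $X$ is isomorphic to a summand of $Y$.
Choose $x$ with $X(x)\ne0$.
In any decomposition of $M$ into indecomposables, only finitely many summands $Y_1,\dots,Y_n$ are nonzero at $x$.
The sum of the others vanishes at $x$, so $H$ kills it.
Therefore $\dim_DH(M)=\sum_i\dim_DH(Y_i)$, which is the number of summands isomorphic to $X$.
This number is thus independent of the decomposition.
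\end{proof}

\subsection{First decomposition theorem}

We need just one fact about representations of totally ordered sets.

\begin{lemma}\label{lem:split}
Let $V$ be a representation of a totally ordered set.
A subrepresentation $E$ is a direct summand of $V$ in each of the following cases.
\begin{enumerate}
\item The structure maps of $E$ are surjective.
\item The structure maps of $V/E$ are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). By Zorn's lemma, there is a subrepresentation $N$ maximal subject to $N\cap E=0$.
Replacing $V$ by $V/N$, and $E$ by its isomorphic image, we may assume that every nonzero subrepresentation meets $E$ nontrivially.
We must then show that $E=V$.

Let $v\in V(x)$. For $u\in V(x)$ and $y\ge x$, write $u_y$ for the image of $u$ in $V(y)$, and put
\[A_y=\{u\in v+E(x)\mid u_y=0\}.\]
These sets increase with $y$, and the nonempty ones are affine subspaces of $V(x)$.
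A chain of affine subspaces of $V(x)$ is finite, so some $u\in v+E(x)$ lies in every nonempty $A_y$.
Suppose that $u_y\in E(y)$.
By surjectivity $u_y=e_y$ for some $e\in E(x)$, so $u-e\in A_y$.
Then $A_y$ is nonempty, so it contains $u$, that is, $u_y=0$.
Hence the subrepresentation generated by $u$ meets $E$ trivially.
It follows that $u=0$ and $v\in E(x)$.

(2). The pointwise dual $V^*$ is a representation of the opposite order, and its subrepresentation $E^\perp\cong(V/E)^*$ has surjective structure maps.
By (1), $V^*=E^\perp\oplus L$ for some $L$.
Taking annihilators gives $V=E\oplus L^\perp$.
\end{proof}

Let $M$ be a representation of $\A$.
We define subrepresentations $G$ and $K$ of $M$ by $G(v)=M(v)$ and $K(v)=0$ at each vertex $v$, and by
\[G(x)=\im M(\eta_{x,\min\alpha}),\qquad K(x)=\ker M(\eta_{\max\alpha,x})\qquad(x\in\Pa).\]
Thus $G$ is generated by the spaces at the vertices, and $K$ is the largest noise subrepresentation.
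For $x\le y$ in $\Pa$ and $\varphi=M(\eta_{y,x})$, the definitions give
\begin{equation}\label{eq:GK}
\varphi(G(x))=G(y)\qquad\text{and}\qquad\varphi^{-1}(K(y))=K(x).
\end{equation}

\begin{theorem}\label{thm:first}
We have $M=F\oplus N$, where $F$ is noise free and $N\cong K/(K\cap G)$ is noise.
In particular, $M$ is noise free if and only if $K\subseteq G$.
\end{theorem}

\begin{proof}
Take $x\le y$ and $\varphi$ as in \eqref{eq:GK}.
An element of $K(y)\cap G(y)$ has a preimage in $G(x)$, and this preimage lies in $K(x)$.
If $\varphi(u)\in K(y)+G(y)$, then $\varphi(u-g)\in K(y)$ for some $g\in G(x)$, so $u\in K(x)+G(x)$.
Thus, along each $\Pa$, the structure maps of $K\cap G$ are surjective and those of $M/(K+G)$ are injective.

Both $K$ and $M/G$ are noise, and a noise representation of $\C$ is just a family of representations of the sets $\Pa$.
We may therefore apply the two parts of Lemma~\ref{lem:split} on each $\Pa$ separately.
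This gives subrepresentations $N\subseteq K$ and $F\supseteq G$ with
\[K=(K\cap G)\oplus N\qquad\text{and}\qquad M/G=(K+G)/G\;\oplus\;F/G.\]
The natural maps $N\to K/(K\cap G)\to(K+G)/G\to M/F$ are isomorphisms, so $M=F\oplus N$.

Finally, let $U$ be a noise summand of $F$.
Then $U\subseteq K\cap F\subseteq G$.
A projection $M\to U$ is zero at the vertices, so it kills $G$. Hence $U=0$.
\end{proof}

By Theorem~\ref{thm:krsa}, a decomposition into a noise free part and a noise part is unique up to isomorphism, since the latter collects exactly the noise indecomposables.
The noise part is the direct sum of its restrictions to the sets $\Pa$, so we recover \cite[Theorem~1.15]{PRY24}.

\section{Partitions, completions and induction}\label{sec:induction}

In this section we recall what it means to be induced from a finite subthreading, and give a criterion for it.
The definitions are those of \cite[\S\S2--3]{PRY24}.

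\begin{definition}\label{def:subthreading}
A \emph{valid partition} $\fP$ of the objects of $\C$ has each vertex as a singleton cell and divides each $\Pa$ into finitely many intervals.
A \emph{sample} $\Sa$ consists of one point from each cell.

Let $X$ and $Y$ be cells.
Two morphisms $f_i\colon x_i\to y_i$ of $\C$, with $x_i\in X$ and $y_i\in Y$ for $i=1,2$, are \emph{$\fP$-equivalent} if
\[\eta_{w,y_1}f_1\eta_{x_1,z}=\eta_{w,y_2}f_2\eta_{x_2,z}\]
for some $z\le x_1,x_2$ in $X$ and some $w\ge y_1,y_2$ in $Y$.
For a vertex $v$, we read $\eta_{v,v}$ as the identity.
The \emph{completion} $\Ibar$ is the ideal generated by the morphisms that are $\fP$-equivalent to a member of $\I$, and $\Abar=\C/\Ibar$.

We write $\C(\Sa)$ and $\Abar(\Sa)$ for the full subcategories with object set $\Sa$, and call $\Abar(\Sa)$ a \emph{finite subthreading} of $\A$.
\end{definition}

Fix $\fP$ and $\Sa$, and let $\rr x$ be the sample point in the cell of $x$.
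Since cells are intervals, $x\mapsto\rr x$ is an order-preserving map on each $\oP$ that fixes both ends.
So $\eta_{y,x}\mapsto\eta_{\rr y,\rr x}$ respects the defining relations and gives a $k$-linear functor
\[\rr\colon\C\to\C(\Sa).\]
By \eqref{eq:pathlike}, it is the identity on $\C(\Sa)$.

\begin{lemma}\label{lem:collapse}
Every morphism $f$ of $\C$ is $\fP$-equivalent to $\rr f$, and $\fP$-equivalent morphisms have the same image under $\rr$.
Consequently, a representation $W$ of $\C(\Sa)$ is a representation of $\Abar(\Sa)$ if and only if $W\circ\rr$ kills $\I$.
\end{lemma}

\begin{proof}
For $f\colon x\to y$, put $z=\min(x,\rr x)$ and $w=\max(y,\rr y)$. Then
\[\eta_{w,y}\,f\,\eta_{x,z}=\eta_{w,\rr y}\,(\rr f)\,\eta_{\rr x,z}.\]
Indeed, by linearity we may take $f$ as in \eqref{eq:pathlike}, and then both sides equal $\eta_{w,z}$ or both equal $\eta_{w,\min\beta}\,p\,\eta_{\max\alpha,z}$.
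The second claim holds because $\rr$ sends every $\eta$ within a cell to an identity.

If $W$ is a representation of $\Abar(\Sa)$, then $W\circ\rr$ kills $\I$, since $\rr f\in\Ibar$ for $f\in\I$.
Conversely, if $W\circ\rr$ kills $\I$, then by the second claim it kills the generators of $\Ibar$, hence all of $\Ibar$.
Its restriction to $\C(\Sa)$ is $W$.
\end{proof}

For a representation $W$ of $\Abar(\Sa)$, the \emph{induced} representation of $\A$ is
\[\Ind W=W\circ\rr.\]
By the lemma, $\rr f$ is the only morphism of $\C(\Sa)$ that is $\fP$-equivalent to $f$, so this agrees with the functor $\Ind_\fP$ of \cite{PRY24}.

\begin{proposition}\label{prop:induced}
Let $Z$ be a representation of $\A$ such that $Z(\eta_{y,x})$ is invertible whenever $x\le y$ lie in one cell of $\fP$.
Then the restriction $W$ of $Z$ to $\C(\Sa)$ is a representation of $\Abar(\Sa)$, and $Z\cong\Ind W$.
If $Z$ is indecomposable, then so is $W$.
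\end{proposition}

\begin{proof}
Define an isomorphism $\theta_x\colon Z(x)\to Z(\rr x)$ to be $Z(\eta_{\rr x,x})$ if $x\le\rr x$, and $Z(\eta_{x,\rr x})^{-1}$ otherwise.
Let $x\le y$ in some $\oP$, and put $z=\min(x,\rr x)$ and $w=\max(y,\rr y)$. Then
\[\theta_y\,Z(\eta_{y,x})=Z(\eta_{\rr y,\rr x})\,\theta_x,\]
because both sides become $Z(\eta_{w,z})$ when composed with the isomorphisms $Z(\eta_{w,\rr y})$ on the left and $Z(\eta_{x,z})$ on the right.
So $\theta$ is an isomorphism $Z\to W\circ\rr$.
In particular $W\circ\rr$ kills $\I$, and $W$ is a representation of $\Abar(\Sa)$ by Lemma~\ref{lem:collapse}.
The last assertion holds because $\Ind$ preserves direct sums and nonzero representations.
\end{proof}

\section{Second decomposition theorem}\label{sec:second}

It remains to find a valid partition to which Proposition~\ref{prop:induced} applies.

\begin{theorem}\label{thm:second}
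Let $Z$ be a noise free representation of $\A$.
There is a valid partition $\fP_Z$ in which two points $x\le y$ of $\Pa$ share a cell if and only if $Z(\eta_{y,x})$ is invertible.
It divides $\Pa$ into at most $1+\dim\ker Z(\alpha)+\dim\coker Z(\alpha)$ cells.
For any sample $\Sa$ of $\fP_Z$, every indecomposable summand of $Z$ is isomorphic to $\Ind W$ for an indecomposable representation $W$ of $\Abar(\Sa)$.
\end{theorem}

\begin{proof}
Form the subrepresentations $G$ and $K$ of $Z$. By Theorem~\ref{thm:first}, $K\subseteq G$.
For $x\in\Pa$, put
\begin{align*}
h(x)&=\dim\bigl(Z(x)/K(x)\bigr)-\dim G(x)\\
&=\rank Z(\eta_{\max\alpha,x})-\rank Z(\eta_{x,\min\alpha}).
\end{align*}
Both ranks are at least $\rank Z(\alpha)$, and they are at most $\dim Z(t(\alpha))$ and $\dim Z(s(\alpha))$, respectively. Hence
\[-\dim\ker Z(\alpha)\le h(x)\le\dim\coker Z(\alpha).\]
Let $x\le y$ in $\Pa$.
By \eqref{eq:GK}, the map $\varphi=Z(\eta_{y,x})$ induces an injection $Z(x)/K(x)\to Z(y)/K(y)$ and a surjection $G(x)\to G(y)$.
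So $h(x)\le h(y)$, with equality exactly when both induced maps are bijective.
They are bijective if $\varphi$ is.
Conversely, suppose that they are bijective.
The kernel of $\varphi$ lies in $K(x)\subseteq G(x)$, so it is zero.
The image of $\varphi$ contains $G(y)\supseteq K(y)$ and maps onto $Z(y)/K(y)$, so it is $Z(y)$.

Thus the nonempty level sets of $h$ on each $\Pa$ are intervals, and together with the vertices they form the required partition.
If $Z(\eta_{y,x})$ is invertible, then so is its restriction to any summand of $Z$.
Proposition~\ref{prop:induced} now gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:krsa}.
For (2), write $M=F\oplus N$ as in Theorem~\ref{thm:first}.
An indecomposable summand of $M$ that is not noise is noise free, and by (1) it is isomorphic to a summand of $F$.
Apply Theorem~\ref{thm:second} to $F$, noting that $F(\alpha)=M(\alpha)$ because $N$ vanishes at the vertices.
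For (3), each noise free summand is nonzero at some vertex, so it contributes at least $1$ to $\sum_{v\in Q_0}\dim M(v)$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

The inclusion $K\subseteq G$ also determines the noise indecomposables, because any point of a thread can be declared a vertex.
For an interval $J$ of a totally ordered set, let $k_J$ be the \emph{interval representation}: it is $k$ on $J$, with identity structure maps there, and zero elsewhere.

\begin{corollary}[Barcode theorem, \cite{GR97,CB15,BCB20}]
Every representation of a totally ordered set $T$ is uniquely a direct sum of interval representations.
In particular, every indecomposable noise representation of $\A$ is an interval representation of a single $\Pa$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:krsa}, applied to the $k$-linearization of $T$, it suffices to treat an indecomposable $V$.
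Let $J=\{x\in T\mid V(x)\ne0\}$ and take $x\in J$.
Thread the quiver $a\to x\to b$ with $\{y\in T\mid y<x\}$ and $\{y\in T\mid y>x\}$, and extend $V$ by $V(a)=V(b)=0$.
The result is indecomposable and nonzero at a vertex, so $K\subseteq G$ by Theorem~\ref{thm:first}.
For $y<x$ we have $G(y)=0$, so $V(y)\to V(x)$ is injective.
For $y>x$ we have $K(y)=V(y)$, so $V(x)\to V(y)$ is surjective.

As $x\in J$ was arbitrary, all structure maps between points of $J$ are bijective.
They cannot factor through zero, so $J$ is an interval.
Transporting a basis from one point of $J$ gives $V\cong k_J^{\oplus n}$, and $n=1$ since $V$ is indecomposable.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the refined decomposition of \cite[Corollary~4.6]{PRY24}.
We end by checking that the bound on the subthreading cannot be lowered.

\begin{example}
Let $Q$ have two vertices and one arrow $\alpha$ between them, with $\Pa=\mathbb R$ and $\I=0$.
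For integers $m,n\ge1$, let
\[Z=\bigoplus_{i=1}^{m}k_{[\min\alpha,\,i]}\;\oplus\bigoplus_{j=m+1}^{m+n}k_{(j,\,\max\alpha]}.\]
Then $Z$ is noise free, and $Z(\alpha)$ is the zero map $k^m\to k^n$.
The function $h$ takes the values $-m,\dots,n$ on the $1+m+n$ cells
\[(-\infty,1],\quad(1,2],\quad\dots,\quad(m+n,\infty).\]
No structure map between different cells is invertible, so a subthreading that induces all the summands of $Z$ needs at least $1+m+n$ points of $\Pa$.
\end{example}

\begin{thebibliography}{GUK25}

\bibitem[Azu50]{Az50}
G.~Azumaya.
Corrections and supplementaries to my paper concerning Krull--Remak--Schmidt's theorem.
\emph{Nagoya Math. J.}, 1:117--124, 1950.

\bibitem[BCB20]{BCB20}
M.~B. Botnan and W.~Crawley-Boevey.
Decomposition of persistence modules.
\emph{Proc. Amer. Math. Soc.}, 148(11):4581--4596, 2020. arXiv:1811.08946.

\bibitem[BS20]{BS20}
U.~Bauer and M.~Schmahl.
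Lifespan functors and natural dualities in persistent homology.
arXiv:2012.12881, 2020.

\bibitem[BTR26]{BTR26}
R.~Bennett-Tennenhaus and J.~D. Rock.
Representations of infinite species.
arXiv:2606.27668, 2026.

\bibitem[BvR14]{BvR14}
C.~F. Berg and A.-C. van Roosmalen.
Representations of thread quivers.
\emph{Proc. Lond. Math. Soc. (3)}, 108(2):253--290, 2014. arXiv:1003.1317.

\bibitem[CB15]{CB15}
W.~Crawley-Boevey.
Decomposition of pointwise finite-dimensional persistence modules.
\emph{J. Algebra Appl.}, 14(5):1550066, 2015. arXiv:1210.0819.

\bibitem[DR26]{DR26}
E.~M. Del Regno.
On the hereditariness of the representations of thread quivers.
arXiv:2604.27566, 2026.

\bibitem[GR97]{GR97}
P.~Gabriel and A.~V. Roiter.
\emph{Representations of finite-dimensional algebras}.
Springer, Berlin, 1997.

\bibitem[GUK25]{GUK25}
W.~L. Gan and N.~Upegui Keagy.
On interval decomposition of persistence modules.
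arXiv:2507.01303, 2025.

\bibitem[HR20]{HR20}
E.~J. Hanson and J.~D. Rock.
Decomposition of pointwise finite-dimensional $\mathbb S^1$ persistence modules.
arXiv:2006.13793, 2020.

\bibitem[PRY24]{PRY24}
C.~Paquette, J.~D. Rock, and E.~Y{\i}ld{\i}r{\i}m.
Categories of generalized thread quivers.
arXiv:2410.14656, 2024.

\end{thebibliography}

\end{document}
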